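\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large spheres and folds in all dimensions]{Fourier extension on large spheres and oscillatory integrals with folds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d\ge2$, the exponents for which an oscillatory integral operator with a folding canonical relation and an elliptic curvature condition has $L^p\to L^q$ norm $O(\la^{-d/q})$. This gives the optimal uniform $L^p(\bbS^d)\to L^q(\la\bbS^d)$ bounds for the Fourier extension operator, which Bennett and Seeger found for $d=2$. We reduce the problem to the Kakeya maximal inequality for straight tubes, for which we quote the recent solution of the restriction conjecture. Wolff's classical Kakeya bound already yields more than the range conjectured by Bennett and Seeger. For $d=2$ we also prove the strong type $L^{5/2}$ endpoint bound that they left open, and we show that their theorem fails for one-sided folds.
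\end{abstract}

\maketitle

\section{Introduction}

Let $d\sigma$ be surface measure on the unit sphere $\bbS^d\subset\R^{d+1}$, and let
$$\widehat{gd\sigma}(\xi)=\int_{\bbS^d}e^{-i x\cdot\xi}g(x)\,d\sigma(x)$$
be the Fourier extension of $g\in L^1(\bbS^d)$. We consider the inequality
\begin{equation}\label{sphere}
\|\widehat{gd\sigma}\|_{L^q(\la\bbS^d)}\le C\|g\|_{L^p(\bbS^d)},
\end{equation}
where the sphere of radius $\la$ carries its surface measure and $C$ is independent of $\la$. The case of the circle follows from work of Greenleaf and Seeger \cite{GS2}, and the case $d=2$ was settled by Bennett and Seeger \cite{BS}. For $d\ge3$ the best earlier result we know of covers $q\ge(2d+2)/d$; see \cite{GS1}, and \cite{BaS} for a Lorentz space refinement. We obtain the full range.

\begin{theorem}\label{thmsphere}
Let $d\ge2$ and $1\le p,q\le\infty$. Inequality \eqref{sphere} holds uniformly in $\la>0$ if and only if
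\begin{equation}\label{range}
q>\frac{2d+1}{d}\quad\text{and}\quad q\ge\frac{d+1}{d}\,p'.
\end{equation}
\end{theorem}

As in \cite{BS}, this is a special case of a result on operators
$$T_\la f(x)=\int_{\R^d}e^{i\la\phi(x,y)}\chi(x,y)f(y)\,dy,\qquad x\in\R^d,\quad \la\ge2,$$
with $\phi$ smooth and real and $\chi\in C_0^\infty$. Let $\cL=\{(x,y):\det\phi_{xy}=0\}$. The canonical relation of $\phi$ is called \emph{folding} if at each point of $\cL$ the matrix $\phi_{xy}$ has rank $d-1$ and
\begin{align}
b\cdot\nabla_y\det\phi_{xy}&\ne0\quad\text{for }0\ne b\in\ker\phi_{xy},\label{FL}\\
b\cdot\nabla_x\det\phi_{xy}&\ne0\quad\text{for }0\ne b\in\ker\phi_{xy}^T.\label{FR}
\end{align}
In this case $\|T_\la\|_{L^2\to L^2}\lc\la^{-d/2+1/6}$, by \cite{MT}, \cite{PaS}. By \eqref{FL} the sets $\cL_x=\{\phi_x(x,y):(x,y)\in\cL\}$ are hypersurfaces, and the \emph{curvature condition} is that
\begin{equation}\label{curv}
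\text{each $\cL_x$ has a definite second fundamental form.}
\end{equation}
The analogue of \eqref{sphere} is
\begin{equation}\label{dbound}
\|T_\la\|_{L^p(\R^d)\to L^q(\R^d)}\lc\la^{-d/q}.
\end{equation}
Bennett and Seeger proved \eqref{dbound} in the range \eqref{range} when $d=2$. In higher dimensions they conjectured it for $q>2(d^2+d-1)/d^2$, $q\ge(d+1)p'/d$ \cite[\S5]{BS}.

\begin{theorem}\label{main}
Let $d\ge2$, and suppose that $\phi$ has a folding canonical relation satisfying \eqref{curv}. Then \eqref{dbound} holds in the range \eqref{range}, and for every $\eps>0$
\begin{equation}\label{below}
\|T_\la\|_{L^q\to L^q}\lc_\eps\la^{-\frac d3-\frac{d-1}{3q}+\eps},\qquad 2\le q\le\frac{2d+1}d.
\end{equation}
If $d=2$, then in addition
\begin{equation}\label{endpoint}
\|T_\la\|_{L^{5/2}(\R^2)\to L^{5/2}(\R^2)}\lc\la^{-4/5}(\log\la)^{1/10}.
\end{equation}
\end{theorem}

Unless $\chi$ vanishes on $\cL$, the lower bounds in \cite{BS} show that the range \eqref{range} and the bound \eqref{endpoint} are sharp, and that \eqref{below} is sharp up to the $\eps$. The restricted weak type version of \eqref{endpoint} is in \cite{BS}, where the strong type is posed as an open problem. It is also asked there whether \eqref{FR} can be dropped. We show in \S\ref{lower} that Theorem \ref{main} is false without it, in every dimension $d\ge 2$.

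For $d\ge3$ the two theorems depend on a recent result of others, and we now isolate this dependence. Let $f^*_K(e)$ be the supremum of the averages of $|f|$ over tubes in $\R^d$ of length $1$, radius $1/K$ and direction $e$. For $2\le P\le d$ let $\cK(P)$ be the Kakeya maximal estimate
\begin{equation}\label{kak}
\|f_K^*\|_{L^Q(\bbS^{d-1})}\le C_\eps K^{\frac dP-1+\eps}\|f\|_{L^P(\R^d)},\qquad Q=(d-1)P',
\end{equation}
for all $K\ge1$ and $\eps>0$.

\begin{theorem}\label{transfer}
Let $\phi$ be as in Theorem \ref{main}. If $\cK(P)$ holds in $\R^d$, then \eqref{dbound} holds for
$$q>q_P:=2+\frac{2(d-1)}{d(d+P-2)},\qquad q\ge\frac{d+1}dp'.$$
\end{theorem}

The exponent conjectured in \cite{BS} is $q_2$. Wolff \cite{W1} proved $\cK(\frac{d+2}2)$; in the plane this is due to C\'ordoba \cite{Co}. So these classical results already give the conjecture, with a strictly larger range for every $d\ge3$. The sharp exponent $(2d+1)/d$ is $q_d$. For $d=3$ the three thresholds are $22/9$, $50/21$ and $7/3$, against $8/3$ in \cite{GS1}.

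The estimate $\cK(d)$ is the Kakeya maximal conjecture. It is a well known consequence (\cite{B2}, \cite[Ch.~10]{W2}) of the restriction estimate
\begin{equation}\label{restr}
\|\widehat{gd\sigma}\|_{L^r(\R^d)}\lc\|g\|_{L^r(\bbS^{d-1})},\qquad r>\frac{2d}{d-1}.
\end{equation}
This was established in all dimensions in 2026 by OpenAI; see \cite{O2} and \cite[Theorems 1.1 and 3.1]{Ch}. For $d=3$ there is a separate proof of $\cK(3)$ in \cite{O1}. These works are at present preprints. We quote them without proof, and use them only to take $P=d$ in Theorem \ref{transfer} when $d\ge3$.

For one model phase, a slicing argument in \cite[\S5]{BS} deduces \eqref{dbound} from restriction estimates for the paraboloid. For general phases the slices are H\"ormander operators, and for these the restriction range is false when $d\ge3$ because curved tubes can be compressed (see \cite{GHI}). We avoid this obstruction by observing that with a two-sided fold all relevant tubes have length $O(\la^{-1/3})$, and at that length they are straight. The phases are still not linear there, so \eqref{restr} does not apply directly. Instead we combine refined decoupling \cite{GIOW} with local $L^2$ orthogonality and a bound on the overlap of tubes, following Wang and Wu \cite{WW} and, for H\"ormander operators, Gao, Wu and Xi \cite{GWX}. As noted in \cite{WW}, the Kakeya maximal estimate is too weak to give the restriction conjecture in this way. It does suffice at the smaller exponent $(2d+1)/d$.

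\medskip
\emph{Structure of the paper.} We normalize the phase in \S\ref{prep} and discuss lower bounds in \S\ref{lower}. In \S\ref{dec} we state a decomposition of $T_\la f$ into waves and two estimates for sums of waves, and deduce the theorems. The decomposition is proved in \S\ref{pfdec}, the estimate at a single scale in \S\ref{single}, and the planar estimate behind \eqref{endpoint} in \S\ref{plane}.

\section{Normal forms for the phase function}\label{prep}

If $\supp\chi$ misses $\cL$, then H\"ormander's $L^2$ theorem \cite{H} and interpolation give \eqref{dbound} for $q\ge\max\{2,p'\}$, which is more than we claim. For the upper bounds we may therefore assume that $\chi$ is supported in a small neighborhood of a point $(x^o,y^o)\in\cL$, and that $\la$ is large. Write $x=(x',x_d)$, $y=(y',y_d)$. After linear changes of variables, $\phi_{x'y'}$ is invertible.

For fixed $x$ we can use $\om=\phi_{x'}(x,y)$ and $y_d$ as coordinates for $y$. In these coordinates $\partial_{y_d}\phi_{x_d}=\det\phi_{xy}/\det\phi_{x'y'}$, and on $\cL$ the vector $\partial_{y_d}$ spans $\ker\phi_{xy}$. By \eqref{FL} and the Morse lemma with parameters,
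\begin{equation}\label{nfL}
\phi_{x_d}=h(x,\phi_{x'})\pm s(x,y)^2 .
\end{equation}
Here $h$ and $s$ are smooth, $|s|\approx|\det\phi_{xy}|$, and $y\mapsto(\phi_{x'},s)$ is a diffeomorphism for each $x$. In the same way \eqref{FR} gives
\begin{equation}\label{nfR}
\phi_{y_d}=k(y,\phi_{y'})\pm t(x,y)^2 ,
\end{equation}
where $|t|\approx|\det\phi_{xy}|$ and $x\mapsto(\phi_{y'},t)$ is a diffeomorphism for each $y$.

Let $Y(x,\om)$ be the point $y$ with $\phi_{x'}=\om$ and $s=0$. By \eqref{nfL} and its $y$-derivative, at $y=Y(x,\om)$ we have
\begin{equation}\label{onfold}
\phi_x=(\om,h(x,\om)),\qquad \phi_{x_dy}-h_\om(x,\om)\cdot\phi_{x'y}=0 .
\end{equation}
Thus $\cL_x$ is the graph of $h(x,\cdot)$. By \eqref{curv} we may assume $h_{\om\om}\ge cI$ with $c>0$, replacing $x_d$ by $-x_d$ if necessary. Adding a linear function of $x'$ to $\phi$, we arrange that $\phi_{x'}(x^o,y^o)$ is the center of a half-open dyadic cube $\tau_0\subset\R^{d-1}$. We take $\tau_0$ so small that all of the above holds for $\om$ in the concentric cube $\tau_0^*=100d\,\tau_0$. We then shrink $\supp\chi$ until its diameter is much smaller than the side of $\tau_0$.

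We shall integrate by parts in the following form. If $\psi$ is real and $|\partial^\alpha\psi|\le C_\alpha(1+|\nabla\psi|)$ on $\supp b$ for all $|\alpha|\ge2$, then
\begin{equation}\label{ibp}
\Big|\int e^{i\psi}b\Big|\lc_N\sum_{|\alpha|\le N}\int(1+|\nabla\psi|)^{-N}|\partial^\alpha b| .
\end{equation}
To see this, use the operator $(1+|\nabla\psi|^2)^{-1}(1-i\nabla\psi\cdot\nabla)$. It fixes $e^{i\psi}$, and its coefficients and all their derivatives are $O((1+|\nabla\psi|)^{-1})$.

\section{Lower bounds}\label{lower}

Let $\phi$ be as in Theorem \ref{main} and let $\chi\ne0$ at some point of $\cL$. It is shown in \cite[Lemma 3.1, Proposition 3.2]{BS} that for $d\ge2$, $q>2$ and large $\la$
$$\|T_\la\|_{L^p\to L^q}\gc\la^{-\frac{d}{3p'}-\frac{2d-1}{3q}}+\la^{-\frac d3-\frac{d-1}{3q}}(\log\la)^{\frac12-\frac1q}.$$
Hence \eqref{range} is necessary for \eqref{dbound}; exponents $q\le2$ are excluded by interpolation with $q=\infty$. The other sharpness claims in the introduction follow as well.

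Next we show that both fold conditions are needed.

\begin{proposition}
Let $d\ge2$, let $\chi=1$ near the origin, and put
$$\phi(x,y)=x'\cdot y'+\tfrac12x_d|y'|^2+\tfrac12s^2,\qquad s=x_1+x_dy_1-y_d .$$
Then \eqref{FL} and \eqref{curv} hold, but $\|T_\la\|_{L^\infty\to L^q}\gc\la^{-d/2+1/4}$ for $q\ge2$ and large $\la$. In particular \eqref{dbound} fails for every $p$ if $q<4d/(2d-1)$.
\end{proposition}

Note that $4d/(2d-1)>(2d+1)/d$. For $d=2$ these numbers are $8/3$ and $5/2$.

\begin{proof}
With $\om=y'+se_1$, the map $y\mapsto(\om,s)$ is a diffeomorphism and $\phi_x=(\om,\frac12|\om|^2-\frac12s^2)$. So \eqref{FL} holds and $\cL_x$ is a paraboloid. Also
$$\phi_{y'}=x'+x_dy'+x_ds\,e_1,\qquad\phi_{y_d}=-s .$$
Divide a small fixed cube about the origin into cubes $\theta$ of side $\de\approx c\la^{-1/2}$, with $c$ small. If $\bar y$ is the center of $\theta$, let $f_\theta=\one_\theta e^{-i\la\bar y_dy_1}$ and
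$$R_\theta=\{x:|x_d|\le c,\ |x'+x_d\bar y'-\bar y_de_1|\le\de\}.$$
On $R_\theta\times\theta$ we have $\phi_y=\bar y_de_1+O(\de)$, so $|T_\la f_\theta|\ge\de^d/2$ on $R_\theta$. Averaging over signs, we find $f=\sum\pm f_\theta$ with $\|f\|_\infty=1$ and
$$\|T_\la f\|_2^2\ge\sum_\theta\|T_\la f_\theta\|_2^2\gc\de^{-d}\de^{2d}\de^{d-1}\approx\la^{-d+1/2}.$$
Since $T_\la f$ is supported in a fixed compact set, $\|T_\la f\|_q\gc\|T_\la f\|_2$.
\end{proof}

\begin{remark}
Some Kakeya input is unavoidable in Theorem \ref{thmsphere}. Apply \eqref{sphere} with $p=q$ to $ge^{i\la x_{d+1}}$ and let $\la\to\infty$. This gives $\|\widehat{gd\sigma}(\cdot,0)\|_{L^q(\R^d)}\lc\|g\|_q$. Take for $g$ a random sum of modulated $\de$-caps centered on the equator. Khinchine's inequality yields $\int(\sum\one_R)^{q/2}\lc\de^{2d+1-dq}\sum|R|$ for tubes $R\subset\R^d$ of radius $\de^{-1}$ and length $\de^{-2}$ with $\de$-separated directions. Letting $q\downarrow(2d+1)/d$ we get $|\bigcup R|\gc_\eps\de^\eps\sum|R|$, so Besicovitch sets in $\R^d$ have Minkowski dimension $d$.
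\end{remark}

\section{Decomposition into waves}\label{dec}

Let $\de_0$ be the power of two with $\la^{-1/3}\le\de_0<2\la^{-1/3}$. A \emph{reduced phase} is a smooth real function
$$\Phi(z,\om)=z'\cdot\om+z_dh(\om)+\Theta(z,\om)$$
on $\R^d\times\tau_0^*$ such that
\begin{equation}\label{reduced}
h''\ge cI,\qquad|\partial^\beta h|\le C_\beta,\qquad|\partial_z^\alpha\partial_\om^\beta\Theta|\le C_{\alpha\beta}\,\de_0^{2|\alpha|-1}.
\end{equation}
Our estimates depend on $\Phi$ only through these constants, and $\de_0$ is assumed small in terms of them.

From now on $\de$ is a power of two between $\de_0$ and the side of $\tau_0$. For $\om\in\de\Z^{d-1}\cap\tau_0$ put
$$L_{\de,\om}z=\big(\de(z'+z_d\nabla h(\om)),\,\de^2z_d\big).$$
A \emph{$(\de,\om)$-wave} is a function of the form
$$F(z)=e^{i\Phi(z,\om)}A(L_{\de,\om}z),\qquad A\in C_0^\infty(\R^d).$$
We measure it by the Sobolev norms $[F]_n=\|A\|_{H^n(\R^d)}$.

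\begin{proposition}\label{propdec}
There are a boundedly overlapping partition of unity $\{\beta_a\}$, indexed by points $a\in\la^{-1/3}\Z^d$, and reduced phases $\Phi_a$ with uniform constants, with the following property. For $f\in L^p$, $2\le p<\infty$, we can write
$$\beta_a(x)T_\la f(x)=\sum_{\de,\om}F^a_{\de,\om}(\la(x-a)).$$
Here $F^a_{\de,\om}$ is a $(\de,\om)$-wave for $\Phi_a$, each summand is supported in $\supp\beta_a$, and
\begin{equation}\label{carleson}
\sum_{a,\de,\om}\de^{d(1-p)}[F^a_{\de,\om}]_{5d}^p\lc\|f\|_p^p .
\end{equation}
\end{proposition}

To describe exponents we use $u=\frac12-\frac1q$ and $v=\frac12-\frac1p$. Let $\Delta_P$ be the open triangle in the $(u,v)$-plane with vertices
\begin{equation}\label{vertices}
(0,0),\qquad\Big(\frac1{d+3},0\Big),\qquad\frac1{d+2P-1}\Big(1,\frac{P-1}{d-1}\Big).
\end{equation}
In $\Delta_P$ we have $2<p<q<4$.

\begin{proposition}\label{propsingle}
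Assume $\cK(P)$ and let $(u,v)\in\Delta_P$. For each $\de$ and any $(\de,\om)$-waves $F_\om$ with a common reduced phase,
$$\Big\|\sum_\om F_\om\Big\|_q\lc\de^{-\frac{d+1}q}\Big(\sum_\om[F_\om]_{5d}^p\Big)^{1/p}.$$
\end{proposition}

\begin{proposition}\label{propplane}
Let $d=2$ and $2<q<4$. For any $(\de,\om)$-waves $F_{\de,\om}$ with a common reduced phase,
$$\Big\|\sum_{\de,\om}F_{\de,\om}\Big\|_q\lc(\log\la)^{\frac12-\frac1q}\Big(\sum_{\de,\om}\de^{-3}[F_{\de,\om}]_{10}^q\Big)^{1/q}.$$
\end{proposition}

We first deduce the theorems from these propositions.

\begin{proof}[Proof of Theorem \ref{transfer}]
Write $T_\la f=\sum_\de g_\de$ with $g_\de(x)=\sum_{a,\om}F^a_{\de,\om}(\la(x-a))$. Let $(u,v)\in\Delta_P$. By bounded overlap, Proposition \ref{propsingle}, the embedding $\ell^p\subset\ell^q$ and \eqref{carleson},
\begin{equation}\label{piece}
\la^{d/q}\|g_\de\|_q\lc\de^{-\frac{d+1}q}\Big(\sum_{a,\om}[F^a_{\de,\om}]_{5d}^p\Big)^{1/p}\lc\de^{\frac d{p'}-\frac{d+1}q}\|f\|_p .
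\end{equation}
The line $q=(d+1)p'/d$ has the equation $(d+1)u+dv=\frac12$. It meets the line $v=\frac{P-1}{d-1}u$ where
$$\frac1u=2(d+1)+\frac{2d(P-1)}{d-1},$$
that is, at $q=q_P$. Since $1/u>d+2P-1$ there, this is an interior point of a side of $\Delta_P$. Hence the points of the first line with $q$ slightly larger than $q_P$ lie in $\Delta_P$.

Fix such a point. We sum in $\de$ by Bourgain's argument \cite{B1}. Let $\|f\|_p=1$ and use the measure $\la^ddx$. Keeping $p$ fixed, choose $q_-<q<q_+$ close to $q$. By \eqref{piece}, $\|g_\de\|_{q_\pm}\lc\de^{(d+1)(1/q-1/q_\pm)}$. Given $\alpha>0$, the sum of the $g_\de$ with $\de^{d+1}\ge\alpha^q$ has $L^{q_-}$ norm $O(\alpha^{1-q/q_-})$. The sum of the others has $L^{q_+}$ norm $O(\alpha^{1-q/q_+})$. By Chebyshev's inequality, $\{|T_\la f|>\alpha\}$ has measure $O(\alpha^{-q})$.

Marcinkiewicz interpolation with the trivial $L^1\to L^\infty$ bound now gives \eqref{dbound} for $q=(d+1)p'/d>q_P$. Larger $p$ follow by H\"older's inequality.
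\end{proof}

\begin{proof}[Proof of Theorems \ref{thmsphere} and \ref{main}]
Theorem \ref{transfer} with $P=d$ gives \eqref{dbound} in the range \eqref{range}. Interpolating the case where $p=q$ is slightly above $(2d+1)/d$ with the $L^2$ bound gives \eqref{below}. If $d=2$ and $p=q=5/2$, then the weight in \eqref{carleson} is $\de^{-3}$, so Proposition \ref{propplane} yields
$$\|T_\la f\|_{5/2}^{5/2}\lc\la^{-2}(\log\la)^{1/4}\sum_{a,\de,\om}\de^{-3}[F^a_{\de,\om}]_{10}^{5/2}\lc\la^{-2}(\log\la)^{1/4}\|f\|_{5/2}^{5/2}.$$
This is \eqref{endpoint}.

Inequality \eqref{sphere} is trivial for $\la\le2$. For $\la\ge2$ it is equivalent to \eqref{dbound} for the phase $-x\cdot y$ on $\bbS^d\times\bbS^d$, written in local coordinates. The fold and curvature conditions for this phase are verified, for all $d$, in \cite[\S2]{BS}. Together with \S\ref{lower} this proves Theorem \ref{thmsphere}.
\end{proof}

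\section{Proof of Proposition \ref{propdec}}\label{pfdec}

Let $\theta\subset\R^d$ be a dyadic cube of side $\de=\de_\theta\ge\de_0$. We call a measurable function $b(x,y)$ a \emph{$\theta$-amplitude} if $|\partial_y^\alpha b|\le C_\alpha\de^{-|\alpha|}$ and $b$ is supported in the part of $\supp\chi$ where
$$y\in2\theta,\qquad|\det\phi_{xy}|\le2\de,\qquad\text{and, if }\de>\de_0,\quad|\det\phi_{xy}|\ge\de/2 .$$
No smoothness in $x$ is required. Let $T[b]$ be the operator $T_\la$ with $\chi$ replaced by $b$. The next lemma adds orthogonality between different scales to the standard $L^2$ bounds of \cite{PhS}, \cite{Cu}, \cite{GS2}.

\begin{lemma}\label{bessel}
Let $b_\theta$ be $\theta$-amplitudes with uniform constants, where $\theta$ runs over cubes of all sides $\de$. Put $V_\theta=(\la^d\de_\theta)^{1/2}T[b_\theta]$. Then
$$\sum_\theta|\theta|^{1-p/2}\|V_\theta f\|_2^p\lc\|f\|_p^p,\qquad2\le p<\infty .$$
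\end{lemma}

\begin{proof}
Splitting $b_\theta$ in two, we may assume that for $\de_\theta>\de_0$ the function $t$ in \eqref{nfR} has constant sign on $\supp b_\theta$. For cubes $\theta,\theta'$ of sides $\de\ge\de'$ we claim that
\begin{equation}\label{cotlar}
\|V_\theta V_{\theta'}^*\|_{L^2\to L^2}\lc(\de'/\de)^{d+1}.
\end{equation}
The case $\theta=\theta'$ gives $\|V_\theta\|\lc1$, and hence \eqref{cotlar} whenever $\de'\approx\de$. So we assume that either $\theta=\theta'$, or $\de'\le c\de$ with $c$ small.

The kernel of $T[b_\theta]T[b_{\theta'}]^*$ is
$$\int e^{i\la(\phi(x,y)-\phi(\tilde x,y))}b_\theta(x,y)\overline{b_{\theta'}(\tilde x,y)}\,dy .$$
For fixed $y$ let $(\xi,t)$ and $(\tilde\xi,\tilde t)$ be the values of $(\phi_{y'},t)$ at $x$ and $\tilde x$, and put $E=|\xi-\tilde\xi|+\de|t-\tilde t|$. By \eqref{nfR},
$$D:=|\phi_y(x,y)-\phi_y(\tilde x,y)|\approx|\xi-\tilde\xi|+|t^2-\tilde t^2| .$$
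On the support of the integrand $|t+\tilde t|\approx\de$, unless $\de=\de'=\de_0$. In that case $\la\de^2|t-\tilde t|\lc1$. In all cases, therefore,
$$1+\la\de'D\gc1+\la\de'E\gc\la\de'^2|x-\tilde x| .$$
All $y$-derivatives of the phase are $O(\la|x-\tilde x|)$. So \eqref{ibp} applies in the variable $y/\de'$ and gains a factor $(1+\la\de'E)^{-N}$. If $\de'\le c\de$ we also have $\la\de'E\gc\la\de'\de^2\ge(\de/\de')^2$ on the support. The kernel is thus bounded by a constant times
$$(\de'/\de)^{d+1}\int_{2\theta'}(1+\la\de'E)^{-d-1}dy .$$
For fixed $y$, the integral of $(1+\la\de'E)^{-d-1}$ in $x$ or in $\tilde x$ is $O((\la\de')^{-d}\de^{-1})$. Schur's test gives \eqref{cotlar}.

We have $V_\theta V_{\theta'}^*=0$ unless $2\theta$ meets $2\theta'$. For given $\theta$ this allows $O((\de/\de')^d)$ cubes of each smaller side $\de'$, and $O(1)$ cubes of each larger side. Hence $\sup_\theta\sum_{\theta'}\|V_\theta V_{\theta'}^*\|\lc1$, which proves the lemma for $p=2$. Moreover
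$$\|V_\theta f\|_2\lc\|f\|_{L^2(2\theta)}\lc|\theta|^{1/2}\|f\|_\infty .$$
Now apply Marcinkiewicz interpolation to the sublinear map $f\mapsto(|\theta|^{-1/2}\|V_\theta f\|_2)_\theta$, giving the index $\theta$ the mass $|\theta|$.
\end{proof}

We turn to the proposition. Decompose $\chi$ dyadically in the size of $\det\phi_{xy}$, stopping at $\de_0$, and then by a partition of unity in $y$. This gives $\chi=\sum_\theta\chi_\theta$, where $\chi_\theta$ is a $\theta$-amplitude with $|\partial_{x,y}^\alpha\chi_\theta|\lc\de_\theta^{-|\alpha|}$. Let $\beta_a(x)=\beta(\la^{1/3}(x-a))$, where $\beta\in C_0^\infty$ and $\sum_{n\in\Z^d}\beta(\cdot-n)=1$.

Suppose that $\beta_a\chi_\theta\not\equiv0$, and let $\de=\de_\theta$. Then $|s(a,y)|\lc\de$ on $2\theta$. So we can choose $\om\in\de\Z^{d-1}\cap\tau_0$ such that $Y=Y(a,\om)$ is within $O(\de)$ of $\theta$. Each triple $(a,\de,\om)$ arises from $O(1)$ cubes $\theta$.

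By \eqref{onfold} and Taylor's formula,
$$\la\phi(a+z/\la,Y(a,\om))-\la\phi(a,Y(a,\om))=z'\cdot\om+z_dh(a,\om)+\Theta_a(z,\om),$$
where $|\partial_z^\alpha\partial_\om^\beta\Theta_a|\lc\la^{(1-2|\alpha|)/3}$ for $|z|\lc\la^{2/3}$. Multiply $\Theta_a$ by $\tilde\beta(\la^{-2/3}z)$, where $\tilde\beta\in C_0^\infty$ equals $1$ on $\supp\beta$. The right side then becomes a reduced phase $\Phi_a$.

The function $F_{a,\theta}(z)=(\beta_aT[\chi_\theta]f)(a+z/\la)$ is a $(\de,\om)$-wave for $\Phi_a$. Up to a unimodular constant its amplitude, as a function of $x$, is
$$B(x)=\int e^{i\psi(x,y)}\beta_a(x)\chi_\theta(x,y)f(y)\,dy,\qquad\psi=\la\big(\phi(x,y)-\phi(x,Y)\big).$$
The partial derivatives in the coordinates $L_{\de,\om}z$ are the constant vector fields
$$Z_j=(\la\de)^{-1}\partial_{x_j}\quad(j<d),\qquad Z_d=(\la\de^2)^{-1}\big(\partial_{x_d}-h_\om(a,\om)\cdot\nabla_{x'}\big).$$
Hence
\begin{equation}\label{normF}
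[F_{a,\theta}]_{5d}^2\approx\la^d\de^{d+1}\sum_{|\alpha|\le5d}\|Z^\alpha B\|_2^2 .
\end{equation}

The functions $\de Z_j\psi$ ($j<d$) and $\de^2Z_d\psi$ have uniformly bounded derivatives and vanish when $y=Y$. By \eqref{onfold} the gradient of $\de^2Z_d\psi$ also vanishes at $(a,Y)$. The support of $\beta_a\chi_\theta$ lies within $O(\de)$ of $(a,Y)$, so there $|\partial_{x,y}^\alpha Z_j\psi|\lc\de^{-|\alpha|}$ for all $\alpha$ and all $j\le d$. Furthermore, the coefficients of the $Z_j$ are $O(\la^{-1/3})$, while an $x$-derivative of $\beta_a$, $\chi_\theta$ or $Z_j\psi$ costs $O(\la^{1/3})$. It follows that $|Z^\alpha B|=|T[b_{a,\theta,\alpha}]f|$, where $b_{a,\theta,\alpha}$ is a $\theta$-amplitude vanishing for $x\notin\supp\beta_a$.

Split the points $a$ into $O(1)$ classes, in each of which the $\beta_a$ have disjoint supports. Within one class, $b_{\theta,\alpha}=\sum_ab_{a,\theta,\alpha}$ is again a $\theta$-amplitude. By \eqref{normF},
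$$\sum_a[F_{a,\theta}]_{5d}^p\le\Big(\sum_a[F_{a,\theta}]_{5d}^2\Big)^{p/2}\lc|\theta|^{p/2}\sum_{|\alpha|\le5d}\big\|(\la^d\de)^{1/2}T[b_{\theta,\alpha}]f\big\|_2^p .$$
Multiply by $|\theta|^{1-p}$, sum in $\theta$ and apply Lemma \ref{bessel}. This gives \eqref{carleson}, if we let $F^a_{\de,\om}$ be the sum of the $F_{a,\theta}$ assigned to $(a,\de,\om)$. \qed

\section{Estimation of waves at a single scale}\label{single}

In this section we prove Proposition \ref{propsingle}. No power of $\de$ may be lost. We therefore keep track of the losses in terms of the ratio $K$ between the size of a frequency cube and $\de$.

\subsection{Envelopes and rescaling}
Let $F=e^{i\Phi(\cdot,\om)}A\circ L$ be a $(\de,\om)$-wave, with $L=L_{\de,\om}$. Its \emph{envelope} is
$$S=\Big(e^{-|\cdot|}*\sum_{|\alpha|\le3d}|\partial^\alpha A|^2\Big)\circ L .$$
By Sobolev's inequality, $|(\partial^\alpha A)\circ L|\lc S^{1/2}$ for $|\alpha|\le2d$. Also $S(z)\approx S(\tilde z)$ when $|L(z-\tilde z)|\lc1$. Consequently
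\begin{equation}\label{tubes}
S\lc[F]_{3d}^2\sum_kc_k\one_{R_k},\qquad c_k\ge0,\quad\sum_kc_k=1,
\end{equation}
where the $R_k$ are translates of the tube $L^{-1}([0,1]^d)$. This tube has width about $\de^{-1}$, length about $\de^{-2}$ and direction $(-\nabla h(\om),1)$.

For $j<d$ the function $\de^{-1}(\partial_{z_j}-i\om_j)F$ is a wave with amplitude $\partial_jA+i\de^{-1}(\Theta_{z_j}\circ L^{-1})A$. Since $\|L^{-1}\|\lc\de^{-2}$, \eqref{reduced} gives
\begin{equation}\label{deriv}
\big[\de^{-1}(\partial_{z_j}-i\om_j)F\big]_n\lc[F]_{n+1}.
\end{equation}

Let $\om_0\in\tau_0$, let $K\ge1$, and suppose that $\rho=K\de$ is at most the side of $\tau_0$. We use the variables
\begin{equation}\label{zeta}
\zeta=\Lambda z=\big(\de(z'+z_d\nabla h(\om_0)),\,\de\rho z_d\big),\qquad\om=\om_0+\rho\eta,\quad|\eta|\le10d,
\end{equation}
and put $\Psi_\om(\zeta)=\Phi(z,\om)-\Phi(z,\om_0)$.

\begin{lemma}\label{rescale}
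\textup{(i)} Consider a $(\de',\om)$-wave with $\de'\le\de$ as a function of $\zeta$. Its envelope $S$ changes by a bounded factor over bounded distances, and the derivatives of its amplitude up to order $2d$ are $O(S^{1/2})$.

\textup{(ii)} $|\partial_\zeta^\alpha\Psi_\om|\lc1$ for $|\alpha|\ge2$.

\textup{(iii)} $\nabla\Psi_\om(\zeta)=K\big(\xi,H_\zeta(\xi)\big)$ with $\xi=\xi_\zeta(\eta)$. Here $\xi_\zeta$ differs from the identity by $O(\de_0)$ in each $C^n$ norm, $H_\zeta$ has uniformly bounded derivatives, and $H_\zeta''\ge cI/2$.
\end{lemma}

\begin{proof}
Part (i) holds because the linear map
$$L_{\de',\om}\Lambda^{-1}\zeta=\Big(\frac{\de'}\de\Big(\zeta'+\zeta_d\frac{\nabla h(\om)-\nabla h(\om_0)}\rho\Big),\frac{\de'^2}{\de\rho}\zeta_d\Big)$$
is uniformly bounded. Next,
$$\Psi_\om(\zeta)=K\big(\zeta'\cdot\eta+\zeta_d\tilde h(\eta)\big)+\Theta(z,\om)-\Theta(z,\om_0),$$
where $\tilde h(\eta)=\rho^{-2}(h(\om)-h(\om_0)-\rho\eta\cdot\nabla h(\om_0))$ has bounded derivatives and $\tilde h''\ge cI$. Since $\|\Lambda^{-1}\|\lc(\de\rho)^{-1}$, for $|\alpha|\ge2$ we get
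$$|\partial^\alpha_\zeta\Psi_\om|\lc(\de\rho)^{-|\alpha|}\rho\,\de^{2|\alpha|-1}=K^{1-|\alpha|},$$
which proves (ii).

Put $W(\eta)=\nabla_z\Theta(z,\om_0+\rho\eta)-\nabla_z\Theta(z,\om_0)$. The contribution of $\Theta$ to $K^{-1}\nabla\Psi_\om$ is
$$\big(\rho^{-1}(W_1,\dots,W_{d-1}),\ \rho^{-2}(-\nabla h(\om_0),1)\cdot W\big).$$
By \eqref{reduced}, $\rho^{-1}W=O(\de_0)$ in $C^n$. Also $\rho^{-2}W$ is a linear function of $\eta$ of norm $O(\de_0/\rho)=O(1)$, plus an error that is $O(\de_0)$ in $C^n$. Thus
$$K^{-1}\nabla\Psi_\om=\big(\eta,\tilde h(\eta)+\ell_\zeta(\eta)\big)+O(\de_0)\quad\text{in }C^n,$$
with $\ell_\zeta$ linear and bounded. As $\de_0$ is small, this implies (iii).
\end{proof}

\subsection{A weighted decoupling inequality}
Fix $\de$ and $(\de,\om)$-waves $F_\om$ with envelopes $S_\om$. For a dyadic cube $\tau\subset\tau_0$ of side $\rho=K\de\ge\de$ put
$$F_\tau=\sum_{\om\in\tau}F_\om,\qquad S_\tau=\sum_{\om\in\tau}S_\om .$$
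Use the variables \eqref{zeta}, with any $\om_0$ such that $|\eta|\le5d$ on $\tau$. Let $U$ be a unit cube in $\zeta$-space with center $\zeta_U$, and let $\varphi_U$ be a standard bump equal to $1$ on $U$ and supported in $2U$. By Lemma \ref{rescale} (i) and (ii),
\begin{equation}\label{local}
\varphi_Ue^{-i\Phi(\cdot,\om_0)}F_\om=e^{i\zeta\cdot\nabla\Psi_\om(\zeta_U)}B_\om(\zeta),\qquad\|B_\om\|_{C^{2d}}\lc S_\om(\zeta_U)^{1/2},
\end{equation}
with $B_\om$ supported in $2U$. By (iii) the frequencies in \eqref{local} for $\om$ and $\om'$ differ by $\gc|\om-\om'|/\de$. Integration by parts and Schur's test therefore give
\begin{equation}\label{localL2}
\int_U|F_\tau|^2d\zeta\lc S_\tau(\zeta_U).
\end{equation}

Let $p_0=\frac{2(d+1)}{d-1}$. We use the decoupling theorem of Bourgain and Demeter \cite{BD} in the following form. Consider caps of diameter $O(1/M)$, with $\gc1/M$-separated centers, on the graph of a function $H$ as in Lemma \ref{rescale} (iii). If the functions $G_\kappa$ have Fourier supports in the $O(M^{-2})$-neighborhoods of these caps, then
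\begin{equation}\label{BD}
\Big\|\sum_\kappa G_\kappa\Big\|_{p_0}\lc_\eps M^\eps\Big(\sum_\kappa\|G_\kappa\|_{p_0}^2\Big)^{1/2}.
\end{equation}

The next lemma is a form of the refined decoupling inequality of \cite{GIOW}, which was found independently by Du and Zhang. See \cite{ILX} for variable coefficients and \cite{CLPY} for a different weighted formulation. We include a proof because we need the loss to depend only on $K$. Freezing the phase on small boxes follows \cite{BHS}.

\begin{lemma}\label{refined}
For every $\eps>0$,
$$I(\tau):=\int|F_\tau|^{p_0}S_\tau^{1-p_0/2}\lc_\eps K^\eps\int S_\tau .$$
\end{lemma}

An envelope is either positive everywhere or identically zero. If $S_\tau\equiv0$ we put $I(\tau)=0$.

\begin{proof}
By the Cauchy--Schwarz inequality $|F_\tau|^2\lc K^{d-1}S_\tau$, so
\begin{equation}\label{trivial}
I(\tau)\lc K^{d+1}\int S_\tau .
\end{equation}
Let $M$ be the power of two with $K^{1/3}/2<M\le K^{1/3}$, and let $\kappa$ run over the dyadic subcubes of $\tau$ of side $\rho/M$. We claim that for every $\eps_1>0$
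\begin{equation}\label{step}
I(\tau)\lc_{\eps_1}K^{\eps_1}\Big(\sum_\kappa I(\kappa)+\int S_\tau\Big).
\end{equation}

We may integrate in $\zeta$. Fix $U$. In \eqref{local} let $B_\om^\flat$ be obtained from $B_\om$ by a smooth Fourier cutoff that equals $1$ for frequencies up to $M$ and vanishes beyond $2M$. Then
$$\sum_{\om\in\tau}\|B_\om-B_\om^\flat\|_{p_0}\lc M^{-2d}K^{\frac{d-1}2}S_\tau(\zeta_U)^{1/2}\lc S_\tau(\zeta_U)^{1/2}.$$
Put $G_\kappa=\sum_{\om\in\kappa}e^{i\zeta\cdot\nabla\Psi_\om(\zeta_U)}B_\om^\flat$. Since $M/K\le M^{-2}$, Lemma \ref{rescale} (iii) shows that \eqref{BD} applies to the $G_\kappa$ after a dilation by $K$. Hence
$$\|F_\tau\|_{L^{p_0}(U)}^2\lc K^{2\eps_1/p_0}\Big(\sum_\kappa\|F_\kappa\|_{L^{p_0}(2U)}^2+S_\tau(\zeta_U)\Big).$$
By H\"older's inequality and $\sum_\kappa S_\kappa=S_\tau$,
$$\Big(\sum_\kappa\|F_\kappa\|_{L^{p_0}(2U)}^2\Big)^{p_0/2}\le S_\tau(\zeta_U)^{\frac{p_0}2-1}\sum_\kappa\|F_\kappa\|_{L^{p_0}(2U)}^{p_0}S_\kappa(\zeta_U)^{1-\frac{p_0}2}.$$
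All envelopes are essentially constant on $2U$. Combining the last two inequalities and summing over a tiling by cubes $U$ gives \eqref{step}.

Iterate \eqref{step} $J$ times. The final cubes have side at most $8K^{(2/3)^J}\de$, and for them we use \eqref{trivial}. This gives
$$I(\tau)\lc_{J,\eps_1}K^{J\eps_1+(d+1)(2/3)^J}\int S_\tau .$$
It remains to choose $J$ large and then $\eps_1$ small.
\end{proof}

\subsection{A bilinear estimate}
Let $\tau,\tau'\subset\tau_0$ be dyadic cubes of the same side $\rho=K\de\ge\de$. Write $\tau\sim\tau'$ if the closures of their parents meet and, in case $\rho>\de$, their own closures do not. Each pair $(\om,\om')$ lies in exactly one product $\tau\times\tau'$ with $\tau\sim\tau'$.

For the rest of this section all integrals and norms are taken with respect to $d\mu=\de^{d+1}dz$, so that the tubes in \eqref{tubes} have measure $1$. Put $m_\om=[F_\om]_{3d}$.

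\begin{lemma}\label{bilinear}
Assume $\cK(P)$ and let $(u,v)\in\Delta_P$. There is $\eps_0>0$ such that for $\tau\sim\tau'$
$$\|F_\tau F_{\tau'}\|_{q/2}\lc K^{-\eps_0}\|m\|_{\ell^p(\tau)}\|m\|_{\ell^p(\tau')}.$$
The two factors may be formed from different families of waves.
\end{lemma}

\begin{proof}
Given $r\ge1$, define $\vartheta\in[0,1)$ and $q$ by
$$\vartheta\big(\tfrac{p_0}2-1\big)=(1-\vartheta)(r-1),\qquad q=\vartheta p_0+2(1-\vartheta)=2\vartheta+2r(1-\vartheta).$$
Then $u=(1-\vartheta)(r-1)/q=1/(d+2r'-1)$.

Use the same variables \eqref{zeta} for $\tau$ and $\tau'$, with $\om_0\in\tau$. By H\"older's inequality and \eqref{localL2}, for each unit cube $U$
$$\int_U|F_\tau|^qd\zeta\lc\Big(\int_U|F_\tau|^{p_0}S_\tau^{1-p_0/2}d\zeta\Big)^\vartheta S_\tau(\zeta_U)^{r(1-\vartheta)},$$
and likewise for $\tau'$. Apply the Cauchy--Schwarz inequality on each $U$, then H\"older's inequality to the sum over $U$, and then Lemma \ref{refined}. The result is
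\begin{equation}\label{master}
\int|F_\tau F_{\tau'}|^{q/2}\lc_\eps K^\eps\Big(\int S_\tau\int S_{\tau'}\Big)^{\vartheta/2}\Big(\int(S_\tau S_{\tau'})^{r/2}\Big)^{1-\vartheta}.
\end{equation}
Both sides are homogeneous of degree one in the measure, so we may use $\mu$. By \eqref{tubes}, $\int S_\tau\lc\|m\|_{\ell^2(\tau)}^2$. We apply \eqref{master} at each of the vertices \eqref{vertices}.

\emph{The first vertex.} With $r=1$ we get the inequality of the lemma for $p=q=2$, with constant $O(K^\eps)$.

\emph{The second vertex.} Take $r=2$. If $K>1$, tubes belonging to $\tau$ and to $\tau'$ make an angle $\gc K\de$, so they intersect in measure $O(1/K)$. This bound is trivial for $K=1$. By \eqref{tubes},
$$\int S_\tau S_{\tau'}\lc K^{-1}\|m\|_{\ell^2(\tau)}^2\|m\|_{\ell^2(\tau')}^2 .$$
So the inequality holds for $p=2$, $u=1/(d+3)$, with a fixed negative power of $K$.

\emph{The third vertex.} Take $r=P'$. The dual form of \eqref{kak} says that
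$$\Big\|\sum_jc_j\one_{R_j}\Big\|_{L^r(dx)}\lc_\eps K^\eps|R_1|^{1/r}\|c\|_{\ell^{Q'}}$$
for unit tubes $R_j$ of radius $1/K$ with $1/K$-separated directions. This inequality is invariant under linear maps. The map $K^{-1}\Lambda$ takes any choice of one tube for each $\om\in\tau$ to such a family, up to constants. By \eqref{tubes} and convexity,
$$\|S_\tau\|_r\lc_\eps K^\eps\|m^2\|_{\ell^{Q'}(\tau)},$$
and similarly for $\tau'$.

Suppose first that $m_\om\le1$, with $n$ nonzero terms in $\tau$ and $n'$ in $\tau'$. By the Cauchy--Schwarz inequality, the right side of \eqref{master} is $O(K^{C\eps}(nn')^{q/(2p)})$, where
$$\frac qp=\vartheta+(1-\vartheta)\frac r{Q'}=\frac q2-\frac{1-\vartheta}{d-1}.$$
This means $v=\frac{1-\vartheta}{(d-1)q}=\frac{P-1}{d-1}u$, so we are at the third vertex. A general sequence $m$ on $\tau$ splits into $O(\log 2K)$ parts on which it is constant up to a factor $2$, and a remainder on which $m_\om\le K^{-d}\max_\tau m$. The same holds on $\tau'$. Applying the preceding bound to each pair of parts gives the inequality at the third vertex with constant $O(K^\eps)$, for every $\eps>0$.

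Finally, fix waves with $m_\om=1$ and apply the bilinear Riesz--Thorin theorem to
$$(c,c')\mapsto\sum_{\om\in\tau}c_\om F_\om\sum_{\om\in\tau'}c'_\om F_\om .$$
At an interior point of the triangle the second vertex has positive weight. Its gain outweighs the losses at the other two vertices when $\eps$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{propsingle}}
We pass from bilinear to linear estimates as in Tao, Vargas and Vega \cite{TVV}. Fix $\rho=K\de$. Let $\om_\tau$ be the lower corner of a cube $\tau$ of side $\rho$, and let $\mathcal J=1-\rho^{-2}\Delta_{z'}$. For functions $G_\tau\in C_0^\infty$ and $1\le r\le2$,
\begin{equation}\label{orth}
\Big\|\sum_\tau e^{2i\om_\tau\cdot z'}G_\tau\Big\|_r^r\lc\sum_\tau\|\mathcal J^dG_\tau\|_r^r .
\end{equation}
For $r=1$ this holds because $\mathcal J^{-d}$ is convolution with a probability measure. For $r=2$ it follows from Plancherel's theorem and $\sum_\tau(1+\rho^{-2}|\xi'-2\om_\tau|^2)^{-2d}\lc1$. The other cases follow by interpolation.

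Apply \eqref{orth} with $r=q/2$ and $G_\tau=e^{-2i\om_\tau\cdot z'}\sum_{\tau'\sim\tau}F_\tau F_{\tau'}$. By the Leibniz rule, $|\mathcal J^dG_\tau|$ is bounded by $O(1)$ products $|\tilde F_\tau\tilde F_{\tau'}|$. In each factor $F_\om$ has been replaced by
$$\tilde F_\om=\rho^{-|\alpha|}(\partial_{z'}-i\om_\tau)^\alpha F_\om$$
for some $|\alpha|\le2d$ depending on the factor. Since $|\om-\om_\tau|\lc\rho$, \eqref{deriv} gives $[\tilde F_\om]_{3d}\lc[F_\om]_{5d}$. By Lemma \ref{bilinear} and $p\le q$,
$$\Big\|\sum_{\substack{\tau\sim\tau'\\ \text{of side }K\de}}F_\tau F_{\tau'}\Big\|_{q/2}\lc K^{-\eps_0}\Big(\sum_\om[F_\om]_{5d}^p\Big)^{2/p}.$$
Summing over $K=1,2,4,\dots$ bounds $\|(\sum_\om F_\om)^2\|_{q/2}$. Returning from $\mu$ to Lebesgue measure produces the factor $\de^{-(d+1)/q}$. \qed

\section{Summation over scales in two dimensions}\label{plane}

We prove Proposition \ref{propplane}. Let $d=2$ and fix waves with $[F_{\de,\om}]_{10}\le1$. Let $\nu$ be the measure on indices which gives $(\de,\om)$ the mass $\de^{-3}$. We must show that the linear operator $c\mapsto\sum c_{\de,\om}F_{\de,\om}$ maps $L^q(\nu)$ to $L^q(\R^2)$ with norm $O((\log\la)^{1/2-1/q})$. By real interpolation it suffices to prove the restricted type estimates
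\begin{equation}\label{restricted}
\Big\|\sum_{(\de,\om)\in E}F_{\de,\om}\Big\|_2^2\lc\nu(E),\qquad\Big\|\sum_{(\de,\om)\in E}F_{\de,\om}\Big\|_4^4\lc\nu(E)\log\la
\end{equation}
for every set $E$ of indices. In both we charge each interaction to the index with the smallest $\de$, which has the largest mass.

\subsection{The $L^2$ estimate}
Let $\de\ge\de'$ and $D_1=-i\partial_{z_1}$. Write $\om-\om'=(D_1-\om')-(D_1-\om)$ and use \eqref{deriv} twice. Since $\|F\|_2=\de^{-3/2}[F]_0$ for a $(\de,\om)$-wave, we obtain
$$|\langle F_{\de,\om},F_{\de',\om'}\rangle|\lc(\de\de')^{-3/2}\big(1+|\om-\om'|/\de\big)^{-2}.$$
For fixed $(\de',\om')$, the sum over $\om\in\de\Z$ and $\de\ge\de'$ is $O(\de'^{-3})$. This proves the first estimate in \eqref{restricted}.

\subsection{The $L^4$ estimate}
We need a two-scale version of the biorthogonality argument of Fefferman \cite{F} and C\'ordoba \cite{Co}.

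\begin{lemma}\label{four}
Let $\de\ge\de'$. Put $F_j=F_{\de,\om_j}$ for $j=1,3$ and $F_j=F_{\de',\om_j}$ for $j=2,4$, and let
$$D=\min\big\{|\om_1-\om_3|+|\om_2-\om_4|,\ |\om_1-\om_4|+|\om_2-\om_3|\big\}.$$
Then
$$\Big|\int F_1F_2\overline{F_3F_4}\,dz\Big|\lc\frac{(1+D/\de)^{-3}}{\de\de'\,(\de+|\om_3-\om_4|)} .$$
\end{lemma}

\begin{proof}
Let $S_j$ be the envelope of $F_j$. We first show that
\begin{equation}\label{fouribp}
\Big|\int F_1F_2\overline{F_3F_4}\Big|\lc(1+D/\de)^{-4}\int(S_1S_2S_3S_4)^{1/2}.
\end{equation}
We may assume $D\ge2\de$. The diameter $\rho$ of $\{\om_1,\dots,\om_4\}$ is then at least $\de$, and we use \eqref{zeta} with $\om_0=\om_1$. The phase of the integrand is $\Psi=\Psi_{\om_1}+\Psi_{\om_2}-\Psi_{\om_3}-\Psi_{\om_4}$. By Lemma \ref{rescale} (i), (ii) and \eqref{ibp}, it is enough to prove $|\nabla\Psi|\gc D/\de$.

Fix $\zeta$ and let $\xi_j=\xi_\zeta(\eta_j)$ be as in Lemma \ref{rescale} (iii). These four numbers form a set of diameter $b\approx1$. By the symmetry of $\Psi$ and $D$ we may assume $\xi_1\le\xi_2$ and $\xi_3\le\xi_4$. Put $w_1=\xi_1-\xi_3$ and $w_2=\xi_2-\xi_4$, so that $|w_1|+|w_2|\gc D/\rho$. Then
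$$\nabla\Psi=K\big(w_1+w_2,\ \alpha_1w_1+\alpha_2w_2\big),\qquad\alpha_j=\int_0^1H_\zeta'(\xi_{j+2}+tw_j)\,dt .$$
The $\alpha_j$ are bounded, and by convexity
$$\alpha_2-\alpha_1\gc\ell:=(\xi_2-\xi_1)+(\xi_4-\xi_3).$$
If $\ell\ge b/4$, it follows that $|\nabla\Psi|\gc K(|w_1|+|w_2|)$. If $\ell<b/4$, then $|w_1|\ge b-\ell>\ell\ge|w_1-w_2|$. So $w_1$ and $w_2$ have the same sign, and the first component gives the same bound. As $K/\rho=1/\de$, this proves \eqref{fouribp}.

Tubes belonging to $(\de,\om_1)$ and $(\de',\om_2)$ intersect in area $O((\de\de')^{-1}(\de+|\om_1-\om_2|)^{-1})$. By \eqref{tubes} this also bounds $\int S_1S_2$, and there is the analogous bound for $\int S_3S_4$. Finally,
$$\de+|\om_3-\om_4|\le(1+D/\de)(\de+|\om_1-\om_2|).$$
The lemma now follows from \eqref{fouribp} and the Cauchy--Schwarz inequality.
\end{proof}

Let $E_\de$ be the set of indices in $E$ with scale $\de$, and let $G_\de$ be the sum of the corresponding waves. For $\de\ge\de'$ we expand $\|G_\de G_{\de'}\|_2^2$ and apply Lemma \ref{four}. For fixed $\om_3,\om_4$, the sum of $(1+D/\de)^{-3}$ over $(\om_1,\om_2)\in\de\Z\times\de'\Z$ is $O(\de/\de')$. For fixed $\om_4$, the sum of $(\de+|\om_3-\om_4|)^{-1}$ over $\om_3\in\de\Z\cap\tau_0$ is $O(\de^{-1}\log\la)$. Thus
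$$\|G_\de G_{\de'}\|_2^2\lc\frac{\log\la}{\de\,\de'^2}\,\#E_{\de'}=\frac{\de'}\de\,\nu(E_{\de'})\log\la .$$
Consequently
\begin{align*}
\Big\|\sum_\de G_\de\Big\|_4^4&\lc\sum_{\de_1\ge\de_2\ge\de_3\ge\de_4}\|G_{\de_1}G_{\de_4}\|_2\|G_{\de_2}G_{\de_3}\|_2\\
&\lc\log\la\sum_{\de_1\ge\de_2\ge\de_3\ge\de_4}\Big(\frac{\de_4}{\de_1}\Big)^{1/2}\big(\nu(E_{\de_3})+\nu(E_{\de_4})\big).
\end{align*}
When $\de_3$ or $\de_4$ is fixed, there are at most $(k+1)^2$ quadruples with $\de_1/\de_4=2^k$. The last sum is therefore $O(\nu(E))$. This proves the second estimate in \eqref{restricted}, and with it Proposition \ref{propplane}. \qed

\end{document}
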